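\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\def\th{\theta}

\begin{document}
\title{\bf Circular Tridiagonal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A circular tridiagonal matrix is a tridiagonal matrix with two extra entries allowed, in the upper-right and lower-left corners. We consider two multiplicity-free linear maps on an $n$-dimensional vector space, with no common invariant subspace other than the trivial ones, such that each is circular tridiagonal on an eigenbasis of the other. Leonard pairs and circular Hessenberg pairs are special cases. We prove that over any field such a pair satisfies the tridiagonal relations if $n\ge10$. The bound is sharp: for each $n$ with $4\le n\le9$ we give a counterexample over $\C$. If no antiautomorphism fixes both maps, then the relations hold for all $n\ge4$; this case contains the theorem of Nomura and Terwilliger on circular Hessenberg pairs. Under either hypothesis we classify the pairs up to isomorphism.
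\end{abstract}

\section{Introduction}

The subject of this paper is the cyclic analog of a Leonard pair. We begin with some history. In a Leonard pair, each of two linear maps is irreducible tridiagonal on an eigenbasis of the other. Terwilliger \cite{T} classified these pairs, and a key step was to show that they satisfy the tridiagonal relations \eqref{TD1}, \eqref{TD2} below. Baseilhac, Gainutdinov, and Vu \cite{BGV} defined cyclic tridiagonal pairs, for which the eigenspaces are arranged along a cycle instead of a path. Lee \cite{L} studied the subclass of circular Hessenberg pairs. Here the eigenspaces have dimension one, the upper-right corner entries are nonzero, and the lower-left corner entries are zero. He classified those that satisfy the tridiagonal relations, and conjectured that all of them do. Terwilliger and \v Zitnik \cite{TZ} classified the circular bidiagonal pairs. Nomura and Terwilliger proved Lee's conjecture in \cite{NT1}. In \cite{NT2} they allowed the upper-right corner entries to vanish, and showed that this gives exactly the Hessenberg systems that satisfy the tridiagonal relations.

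The matrices in \cite{L,NT1,NT2,T,TZ} are all Hessenberg, so a split decomposition is available. In the present paper we drop the Hessenberg condition and allow both corners. Thus we treat all cyclic tridiagonal pairs whose eigenspaces have dimension one. We call them circular tridiagonal pairs; see Definition \ref{def:CT}. Our results are as follows. The tridiagonal relations hold if the dimension is at least $10$, and also if the pair is not symmetrizable; see Theorem \ref{thm:TD}. They can fail in each of the dimensions $4,5,\ldots,9$; see Theorem \ref{thm:ex}. So we determine exactly the dimensions in which Lee's conjecture survives the removal of the Hessenberg condition. The pairs covered by Theorem \ref{thm:TD} are classified in Theorem \ref{thm:class}. We do not classify the exceptional pairs, and we do not consider eigenspaces of higher dimension.

Here is the plan of the paper. Section \ref{sec:CT} contains the definitions and main results. In Section \ref{sec:per} we lift a pair to periodic infinite matrices. In Section \ref{sec:tr} we compute a trace in two ways. Section \ref{sec:ten} concerns dimension $10$. Theorems \ref{thm:TD}, \ref{thm:class}, \ref{thm:ex} are proved in Sections \ref{sec:pf}, \ref{sec:class}, \ref{sec:ex}, respectively. Some elementary facts about sequences are collected in an appendix.

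\section{Circular tridiagonal pairs}\label{sec:CT}

Let $\F$ be a field, let $d\ge3$, and write $n=d+1$. Let $V$ be a vector space over $\F$ of dimension $n$. The rows and columns of an $n\times n$ matrix are indexed by $\Z_n=\{0,1,\ldots,d\}$. Such a matrix $M$ is \emph{circular tridiagonal} whenever $M_{ij}=0$ for $i-j\notin\{0,1,-1\}$. An element of $\End(V)$ is \emph{multiplicity-free} whenever it has $n$ distinct eigenvalues in $\F$. Its \emph{primitive idempotents} are then the projections onto its eigenspaces.

\begin{definition}\label{def:CT}
A \emph{circular tridiagonal system} (or \emph{CT system}) on $V$ is a sequence $\Phi=(A;\{E_i\}_{i\in\Z_n};A^*;\{E^*_i\}_{i\in\Z_n})$ in $\End(V)$ such that:
\begin{itemize}
\item[(i)] $A$ and $A^*$ are multiplicity-free, with primitive idempotents $\{E_i\}$ and $\{E_i^*\}$;
\item[(ii)] $E_iA^*E_j=0$ and $E^*_iAE^*_j=0$ for $i-j\notin\{0,1,-1\}$;
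\item[(iii)] no subspace other than $0$ and $V$ is invariant under both $A$ and $A^*$.
\end{itemize}
We call $A,A^*$ a \emph{CT pair}. We call $\Phi$ \emph{symmetrizable} whenever some antiautomorphism of the algebra $\End(V)$ fixes both $A$ and $A^*$.
\end{definition}

Let $\th_i$ (resp.\ $\th^*_i$) denote the eigenvalue of $A$ (resp.\ $A^*$) for $E_i$ (resp.\ $E^*_i$). Two CT systems are \emph{isomorphic} whenever a vector space isomorphism carries one to the other. Exchanging the starred and unstarred elements gives the \emph{dual} system $\Phi^*$. A star on any object attached to $\Phi$ indicates the corresponding object for $\Phi^*$.

Choose $0\ne v_i\in E^*_iV$ for $i\in\Z_n$, and identify $A,A^*$ with their matrices in this basis. Define
\[
a_i=A_{ii},\qquad w_i=A_{i,i+1}A_{i+1,i},\qquad
b=\prod_{i\in\Z_n}A_{i,i+1},\qquad c=\prod_{i\in\Z_n}A_{i+1,i}.
\]
These scalars do not depend on the choice of the $v_i$. Reversing the order of the $E^*_i$ exchanges $b$ and $c$. If $c\ne0$, then we can scale the $v_i$ so that
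\begin{equation}\label{normal}
A=\begin{pmatrix}
a_0&w_0&&&c\\
1&a_1&w_1\\
&1&\ddots&\ddots\\
&&\ddots&\ddots&w_{d-1}\\
w_d/c&&&1&a_d
\end{pmatrix},\qquad A^*=\diag(\th^*_0,\ldots,\th^*_d).
\end{equation}

\begin{lemma}\label{lem:bc}
{\rm(i)} If $b=c=0$, then there is exactly one $j$ with $w_j=0$, and $A_{j,j+1}=A_{j+1,j}=0$.
{\rm(ii)} $\Phi$ is symmetrizable if and only if $b=c$, if and only if $b^*=c^*$.
\end{lemma}
\begin{proof}
(i): If $A_{j,j+1}=0$ and $A_{i+1,i}=0$ with $i\ne j$, then the span of $v_{j+1},v_{j+2},\ldots,v_i$ violates Definition \ref{def:CT}(iii).

(ii): An antiautomorphism fixing $A,A^*$ fixes each $E^*_i$. It sends $E^*_0AE^*_1A\cdots E^*_dAE^*_0=bE^*_0$ to the reversed product $cE^*_0$, so $b=c$. Conversely, assume $b=c$. There is an invertible diagonal $K$ with $KA$ symmetric; for $b=c=0$ use (i). Then $X\mapsto K^{-1}X^{\sf t}K$ fixes $A$ and $A^*$. The last assertion follows by duality.
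\end{proof}

If $b=c=b^*=c^*=0$, then $A,A^*$ is a Leonard pair by Lemma \ref{lem:bc}(i). By \cite[Theorem 1.12]{T}, for a Leonard pair there exist $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\F$ such that
\begin{align}
0&=[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*],\label{TD1}\\
0&=[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A].\label{TD2}
\end{align}
A pair is said to satisfy the \emph{tridiagonal relations} whenever such scalars exist. Our first two main results are the following.

\begin{theorem}\label{thm:TD}
Let $\Phi$ be a CT system over any field. Assume that $n\ge10$, or that $\Phi$ is not symmetrizable. Then $A,A^*$ satisfy the tridiagonal relations.
\end{theorem}

\begin{theorem}\label{thm:ex}
For $4\le n\le9$ there exists a CT pair on $\C^n$ that does not satisfy the tridiagonal relations.
\end{theorem}

\begin{note}
A circular Hessenberg system is a CT system with $b=0$ and $c\ne0$, so it is not symmetrizable. For these systems Theorem \ref{thm:TD} is the main result of \cite{NT1}. Our proof does not use that result.
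\end{note}

We turn to the classification. Call $\{\th_i\}_{i\in\Z_n}$ \emph{cyclically $\beta$-recurrent} whenever
\begin{equation}\label{rec}
\th_{i+3}-\th_i=(\beta+1)(\th_{i+2}-\th_{i+1})\qquad(i\in\Z_n).
\end{equation}
For distinct $\th_i$, this holds if and only if there exist $\gamma,\varrho$ such that the polynomial
\begin{equation}\label{P}
P(\lambda,\mu)=\lambda^2-\beta\lambda\mu+\mu^2-\gamma(\lambda+\mu)-\varrho
\end{equation}
vanishes at every $(\th_i,\th_{i+1})$; see Lemma \ref{lem:conic}. A typical example is $\th_i=\alpha_1+\alpha_2q^i+\alpha_3q^{-i}$, where $q$ is a primitive $n$th root of unity and $\beta=q+q^{-1}$.

\begin{definition}\label{def:data}
A \emph{CT array} consists of
\begin{itemize}
\item[(i)] sequences $\{\th_i\}_{i\in\Z_n}$, $\{\th^*_i\}_{i\in\Z_n}$ in $\F$, each with distinct terms, that are cyclically $\beta$-recurrent for the same $\beta$;
\item[(ii)] scalars $\omega,\eta,\eta^*,\Omega,c$ in $\F$ with $c\ne0$,
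\end{itemize}
subject to the one equation $\det(A-\th_0I)=0$. Here $A$ is the matrix \eqref{normal} with
\begin{align}
a_i&=\frac{\gamma\th_i^{*2}+\omega\th^*_i+\eta^*}{(\th^*_i-\th^*_{i-1})(\th^*_i-\th^*_{i+1})},\label{ai}\\
w_i&=\frac{\Omega-\varrho\th^*_i\th^*_{i+1}-\eta(\th^*_i+\th^*_{i+1})-a_ia_{i+1}(\th^*_i-\th^*_{i-1})(\th^*_{i+1}-\th^*_{i+2})}{(\th^*_{i-1}-\th^*_{i+1})(\th^*_i-\th^*_{i+2})},\label{wi}
\end{align}
and $\gamma,\varrho$ are the scalars in \eqref{P} for $\{\th_i\}$.
\end{definition}

After multiplication by $c$, the determinant condition is a quadratic equation in $c$.

\begin{theorem}\label{thm:class}
{\rm(i)} For each CT array, the matrices \eqref{normal} give a CT system with eigenvalues $\{\th_i\}$, $\{\th^*_i\}$ that satisfies the tridiagonal relations. Different arrays give nonisomorphic systems.

{\rm(ii)} Let $\Phi$ be as in Theorem \ref{thm:TD}. Then either $A,A^*$ is a Leonard pair, or, after possibly passing to $\Phi^*$ and reversing the order of the $E^*_i$, the system $\Phi$ is isomorphic to a system from {\rm(i)}.
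\end{theorem}

We end this section with a standard observation. Multiplying \eqref{TD1} by $E_i$ on the left and $E_j$ on the right, we see that \eqref{TD1} is equivalent to
\begin{equation}\label{crit}
(\th_i-\th_j)P(\th_i,\th_j)\,E_iA^*E_j=0\qquad(i,j\in\Z_n).
\end{equation}
Applying this to $\Phi^*$ we get the following.

\begin{lemma}\label{lem:TD2}
Assume that $b,c$ are not both zero, and let $\beta\in\F$. Then \eqref{TD2} holds for some $\gamma^*,\varrho^*$ if and only if $\{\th^*_i\}$ is cyclically $\beta$-recurrent.\qed
\end{lemma}

\section{Periodic matrices}\label{sec:per}

Throughout this section $\Phi$ is a CT system with $c\ne0$, written as in \eqref{normal}. We unroll the cycle, as is customary for periodic difference operators; see for instance \cite{MM}.

A matrix $X=(X_{ij})_{i,j\in\Z}$ has \emph{width at most $k$} whenever $X_{ij}=0$ for $|i-j|>k$. Let $\mathcal P$ denote the algebra of matrices of finite width with $X_{i+n,j+n}=X_{ij}$. The formula
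\[
\pi(X)_{ij}=\sum_{m\in\Z}c^mX_{i+mn,j}\qquad(0\le i,j\le d)
\]
defines an algebra homomorphism from $\mathcal P$ to the $n\times n$ matrices. Let $L\in\mathcal P$ be tridiagonal with $L_{ii}=a_i$, $L_{i+1,i}=1$, $L_{i,i+1}=w_i$. Let $U\in\mathcal P$ be diagonal with $U_{ii}=\th^*_i$. Then $\pi(L)=A$ and $\pi(U)=A^*$.

Call $X\in\mathcal P$ \emph{even} whenever
\[
X_{i,i+h}=w_iw_{i+1}\cdots w_{i+h-1}X_{i+h,i}\qquad(i\in\Z,\ h\ge1).
\]
Call $X$ \emph{odd} whenever this holds with a minus sign and $X$ has zero diagonal. The matrices $L^r$, $LUL$, $L^rU+UL^r$ are even. The matrices $L^rUL-LUL^r$ are odd, and so is $[X,L]$ for even $X$. To see this, first suppose that no $w_i$ is zero, and take an invertible diagonal $K$ with $KL$ symmetric. Then $X$ is even (resp.\ odd) exactly when $KX$ is symmetric (resp.\ alternating), and the assertions are clear. They are polynomial identities in the $a_i,w_i,\th^*_i$ and the $X_{ij}$ with $i\ge j$, so they hold in general.

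\begin{lemma}\label{lem:comm}
Let $X\in\mathcal P$ be even with width at most $k$, where $k<n$. Assume that $\pi(X)$ commutes with $A$. Write $\xi_i=X_{i+k,i}$.
\begin{itemize}
\item[\rm(i)] If $n>2k+2$ or $b\ne c$, then $X$ is a polynomial in $L$ of degree at most $k$.
\item[\rm(ii)] If $n=2k+2$, then $\xi_i=\xi_{i+1}$ if and only if $\xi_{i+k+1}=\xi_{i+k+2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $h=k+1$ and $G=[X,L]$. Then $G$ is odd with width at most $h$, and $\pi(G)=0$. Let $g_i=G_{i+h,i}=\xi_{i+1}-\xi_i$. If $h=n$, the diagonal of $\pi(G)$ gives $(c-b)g_i=0$. If $h<n$, put $g'_i=G_{i+n,i+h}$. The entries of $\pi(G)$ in positions $(i+h,i)$ and $(i,i+h)$ give
\[
cg_i=w_{i+h}\cdots w_{i+n-1}\,g'_i,\qquad cg'_i=w_i\cdots w_{i+h-1}\,g_i .
\]
Since $w_0\cdots w_d=bc$, we again get $(c-b)g_i=0$. If $n>2h$ then $g'_i=0$, so $g_i=0$. If $n=2h$ then $g'_i=g_{i+h}$, and (ii) follows. In case (i) we have shown that $\xi_i$ is independent of $i$. So $X-\xi_0L^k$ is even with smaller width (or is zero, if $k=0$), and we finish by induction.
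\end{proof}

For $k=3,4$ define
\[
r_k(\lambda,\mu)=\lambda^{k-1}\mu-\lambda\mu^{k-1},\qquad
\Psi_k=\sum_{i\in\Z_n}r_k(\th_i,\th_{i+1}),\qquad
R_k=L^{k-1}UL-LUL^{k-1}.
\]
The telescoping in the next proof goes back to \cite[Section 12]{T}. For circular Hessenberg systems, the sums $\Psi_k$ and the role of the condition $\Psi_3=0$ appear in \cite[Section 7]{NT1}.

\begin{lemma}\label{lem:lift}
Let $\alpha_3,\alpha_4\in\F$, with $\alpha_4=0$ if $n=4$. Assume that $\alpha_3\Psi_3+\alpha_4\Psi_4=0$ or $b^*=c^*=0$. Then there is an even $X\in\mathcal P$ such that $\pi(X)$ commutes with $A$ and
\[
X_{ij}(\th^*_j-\th^*_i)=(\alpha_3R_3+\alpha_4R_4)_{ij}\qquad(i,j\in\Z).
\]
Its width is at most $4$, and at most $3$ if $\alpha_4=0$.
\end{lemma}
\begin{proof}
Write $r=\alpha_3r_3+\alpha_4r_4$ and $R=\alpha_3R_3+\alpha_4R_4$. By the hypothesis and Lemma \ref{lem:bc}(i), there are scalars $f_i$ with $f_i-f_{i+1}=r(\th_i,\th_{i+1})$ for every $i\in\Z_n$ such that $E_iA^*E_{i+1}$, $E_{i+1}A^*E_i$ are not both zero. Then $F=\sum f_iE_i$ satisfies $[F,A^*]=\pi(R)$, as one sees by multiplying by $E_i$ and $E_j$ on the two sides. The matrix $R$ is odd with width less than $n$. Put $X_{ij}=R_{ij}/(\th^*_j-\th^*_i)$ for $0<|i-j|<n$, put $X_{ii}=F_{ii}$, and let the other entries be zero. Then $X$ is even and $[X,U]=R$. So $\pi(X)-F$ commutes with $A^*$ and has zero diagonal. Hence $\pi(X)=F$.
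\end{proof}

\begin{proposition}\label{prop:3}
Assume that $n\ge9$ or $b\ne c$. Also assume that $\Psi_3=0$ or $b^*=c^*=0$. Then $A,A^*$ satisfy the tridiagonal relations.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:lift} with $(\alpha_3,\alpha_4)=(1,0)$. By Lemma \ref{lem:comm}(i), $X=f(L)$ with $\deg f\le3$. For all $i$, the coefficient of $L^3$ equals
\[
X_{i+3,i}=\frac{\th^*_{i+1}-\th^*_{i+2}}{\th^*_i-\th^*_{i+3}}\ne0 .
\]
Call this coefficient $(\beta+1)^{-1}$. Then $\{\th^*_i\}$ is cyclically $\beta$-recurrent, which gives \eqref{TD2} by Lemma \ref{lem:TD2}. The equation $A^2A^*A-AA^*A^2=[f(A),A^*]$, multiplied by $\beta+1$, has the form \eqref{TD1}.
\end{proof}

For $n\ge5$ define the nonzero scalars
\begin{equation}\label{betai}
\beta_i=\frac{\th_{i+2}-\th_{i-2}}{\th_{i+1}-\th_{i-1}}\qquad(i\in\Z_n).
\end{equation}

\begin{proposition}\label{prop:4}
Assume that $\Psi_3\ne0$. If $n\ge11$, then $\beta^*_i$ is independent of $i$. If $n=10$, then $\beta^*_i=\beta^*_{i+1}$ if and only if $\beta^*_{i+5}=\beta^*_{i+6}$.
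\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:lift} with $(\alpha_3,\alpha_4)=(-\Psi_4/\Psi_3,1)$. Then $X_{i+4,i}=1/\beta^*_{i+2}$. Now use Lemma \ref{lem:comm} with $k=4$.
\end{proof}

\section{A trace computation}\label{sec:tr}

\begin{proposition}\label{prop:tr}
Let $\Phi$ be a CT system.
\begin{itemize}
\item[\rm(i)] $(c-b)\Psi^*_3=0$.
\item[\rm(ii)] Assume that $b=c\ne0$ and $\Psi^*_3\ne0$. Then there exist $m_i\in\F$, not all zero, such that
$\sum_{i\in\Z_n}m_if(\th_{i-1},\th_i,\th_{i+1})=0$
for every symmetric polynomial $f$ of degree at most $n-4$.
\end{itemize}
\end{proposition}
\begin{proof}
For a circular tridiagonal matrix $M$ over a commutative $\F$-algebra and $r,s,t\ge0$, define
\[
\tau_{rst}(M)=\tr(M^rA^*M^sA^*M^tA^*)-\tr(M^tA^*M^sA^*M^rA^*).
\]
Since $A^*$ is diagonal, each trace is a sum over closed walks of length $r+s+t$ on $\Z_n$ with steps $0,\pm1$. Reversal matches the walks of the two sums. A walk that does not wind around the cycle crosses each edge equally often in the two directions, so its contribution cancels. Let $b(M)$, $c(M)$ denote the analogs of $b,c$ for $M$. We obtain
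\begin{equation}\label{walk}
\tau_{rst}(M)=0\quad(r+s+t<n),\qquad \tau_{n-1,1,0}(M)=\bigl(c(M)-b(M)\bigr)\Psi^*_3 .
\end{equation}
Now suppose that in some basis $M$ is $\diag(\lambda_i)$ and $A^*$ is represented by $B$. Then
\begin{equation}\label{tri}
\tau_{rst}(M)=\sum_{i,j,k}\lambda_i^r\lambda_j^s\lambda_k^t\,T_{ijk},\qquad
T_{ijk}=B_{ij}B_{jk}B_{ki}-B_{ji}B_{kj}B_{ik},
\end{equation}
and $T_{ijk}$ is alternating in $i,j,k$.

(i): Take $M=A$. Then $B$ is circular tridiagonal. An $n$-cycle with $n\ge4$ has no triangle, so all $T_{ijk}$ vanish.

(ii): Work over $\F[\varepsilon]/(\varepsilon^2)$ and take $M=A+\varepsilon E^*_0AE^*_d$, so that $c(M)-b(M)=\varepsilon c$. Since the $\th_i$ are distinct, $M$ can be diagonalized with $\lambda_i\equiv\th_i$ and $B$ circular tridiagonal modulo $\varepsilon$. So $T_{ijk}$ is a multiple of $\varepsilon$, and it vanishes unless $i,j,k$ are, in some order, three consecutive elements of $\Z_n$. By \eqref{tri} there are $\nu_i\in\F$, independent of $r,s,t$, with
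\[
\tau_{rst}(M)=\varepsilon\sum_{i\in\Z_n}\nu_i\det
\begin{pmatrix}\th_{i-1}^r&\th_i^r&\th_{i+1}^r\\ \th_{i-1}^s&\th_i^s&\th_{i+1}^s\\ \th_{i-1}^t&\th_i^t&\th_{i+1}^t\end{pmatrix}.
\]
By \eqref{walk} the $\nu_i$ are not all zero, and the sum vanishes for $r+s+t<n$. For $r>s>t$ the determinant is the Vandermonde determinant times a Schur polynomial of degree $r+s+t-3$. The Schur polynomials span the symmetric polynomials over any field. Take $m_i$ to be $\nu_i$ times the Vandermonde determinant.
\end{proof}

\section{Sequences of length ten}\label{sec:ten}

For distinct scalars $\{\th_i\}_{i\in\Z_n}$, let $x_i,y_i,z_i$ denote the elementary symmetric functions of $\th_{i-1},\th_i,\th_{i+1}$ of degrees $1,2,3$. Put $s_i=\th_i+\th_{i+1}$ and $p_i=\th_i\th_{i+1}$. Then
\begin{equation}\label{edge}
x_{i+1}-x_i=\th_{i+2}-\th_{i-1}\ne0,\qquad
y_j=p_i+s_i(x_j-s_i),\quad z_j=p_i(x_j-s_i)\quad(j=i,i+1).
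\end{equation}

\begin{proposition}\label{prop:ten}
Let $\{\th_i\}_{i\in\Z_{10}}$ be distinct scalars such that
\begin{itemize}
\item[\rm(a)] there exist $m_i$, not all zero, with $\sum m_if(\th_{i-1},\th_i,\th_{i+1})=0$ for all symmetric $f$ of degree at most $6$;
\item[\rm(b)] $\beta_i=\beta_{i+1}$ if and only if $\beta_{i+5}=\beta_{i+6}$.
\end{itemize}
Then $\beta_i$ is independent of $i$.
\end{proposition}

For the proof, regard $x,y,z$ as functions on $\Z_{10}$ and give them weights $1,2,3$. Together they separate the points of $\Z_{10}$. Condition (a) says that $m$ annihilates the polynomials in $x,y,z$ of weight at most $6$. The polynomial $\chi_j=\th_j^3-\th_j^2x+\th_jy-z$ has weight $3$ and vanishes exactly at $j-1,j,j+1$.

Let $S=\{i:m_i\ne0\}$. Call the fibers of $x$ on $S$ the \emph{classes}, and let $r$ be their number. A polynomial \emph{isolates} a point of a set whenever it is nonzero at that point and zero on the rest of the set.

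\begin{lemma}\label{lem:quad}
Assume {\rm(a)}. Then $y=g(x)$ on $S$ for a polynomial $g$ of degree at most $2$. Moreover, $S=\Z_{10}$ or $r\ge8$.
\end{lemma}
\begin{proof}
Suppose first that $r\le7$. Multiplying by a polynomial in $x$ of degree $r-1$, we see that the restriction of $m$ to each class annihilates all polynomials of weight at most $7-r$. So no such polynomial isolates a point of a class. In particular each class has at least two points, and $r\le5$. If $r\le4$ then each class has at least three points, because $y$ or $z$ separates two points of a class; hence $r\le3$. This leaves three cases.

\medskip\noindent\textbf{Case} $r=5$.
Here $S=\Z_{10}$, and each class $K$ is a pair on which $m$ annihilates $1$ and $y$. So the two values of $m$ are opposite, $y$ is constant on $K$, and $m'_K=\sum_{i\in K}m_iz_i$ is nonzero. As functions on the five classes, $m'$ and $xm'$ are linearly independent and orthogonal to $1,x,x^2,y$. Therefore $y$ is in the span of $1,x,x^2$.

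\medskip\noindent\textbf{Case} $r\le3$.
We show that this case does not occur. On a class of size $3$ the function $y$ is constant, since otherwise a polynomial in $y$ of degree at most $2$ isolates a point. We claim that there are two classes of size $3$. This is clear for $r=3$, so let $r\le2$. By \eqref{edge} a class contains no two adjacent points, so it has size $3$, $4$, or $5$.

A class of size $4$ has the form $\{j-1,j+1,k,l\}$. We have $y_k=y_l$, or else $\chi_j(y-y_k)$ isolates $l$. We have $y_{j-1}\ne y_{j+1}$, or else the vanishing of $\chi_j$ gives $z_{j-1}=z_{j+1}$. So $y$ takes at most three values on the class, one of them only once. A polynomial of weight at most $4$ then isolates a point, which is impossible.

A class of size $5$ may be taken to be the set of even indices. If $r=1$, then $\chi_1\chi_5$ isolates $8$. If $r=2$, the other class contains $j-1$ and $j+1$ for some even $j$, and then
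$\th_{j+3}-\th_{j-3}=(x_{j+2}-x_{j+1})+(x_{j-1}-x_{j-2})=0$.
Both are impossible. So all classes have size $3$. If $r=1$, a quadratic polynomial in $z$ isolates a point. Hence $r=2$, and the claim is proved.

The six points of two classes of size $3$ include two different pairs $\{i,i+1\}$, and each such pair meets both classes. By \eqref{edge}, the scalar $s_i=(y_{i+1}-y_i)/(x_{i+1}-x_i)$ is the same for the two pairs. So is the set $\{x_i-s_i,x_{i+1}-s_i\}=\{\th_{i-1},\th_{i+2}\}$. This contradicts the distinctness of the $\th_i$.

\medskip\noindent\textbf{Case} $r\ge8$.
Some class is a single point, so the polynomials of weight at most $6$ do not yield every function of $x$ on $S$. The functions on $S$ of weight at most $3$ form a totally isotropic space for the nondegenerate bilinear form $\sum_{i\in S}m_if_if'_i$. Hence
\begin{equation}\label{iso}
\text{the functions on $S$ of weight at most $3$ span a space of dimension at most $|S|/2$.}
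\end{equation}
So $1,x,x^2,x^3,y,xy$ are linearly dependent on $S$, while the first four are independent.

Suppose that $y=f(x)$ on $S$ with $\deg f\le3$. If $\deg f=3$, then the monomials $x^iy^j$ with $i+2j\le6$ give polynomials in $x$ of all degrees $0,\ldots,9$, and hence all functions of $x$. So $\deg f\le2$, as desired.

Otherwise $(x-\xi)(y-g(x))=\kappa$ on $S$, where $\xi,\kappa\in\F$ and $\deg g\le2$. If $\kappa\ne0$, then $(x-\xi)^j$ has weight at most $6$ on $S$ for $-3\le j\le6$, and again we get all functions of $x$. So $\kappa=0$. Then $m\cdot(y-g(x))$ is nonzero, is supported in the class $K$ where $x=\xi$, and annihilates the polynomials of weight at most $4$. Also $|K|\le3$. The isolation arguments above show that the support is all of $K$, that $|K|=3$, and that $y$ is constant on $K$. Therefore $\sum_{i\in K}m_i=0$. The other seven points have distinct values of $x$, and on them $m$ annihilates $1,x,\ldots,x^6$. This is a contradiction.
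\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ten}]
Take $g=g_2x^2+g_1x+g_0$ from Lemma \ref{lem:quad}, and let $Z=\{i:y_i=g(x_i)\}\supseteq S$. If $Z$ contains eight consecutive points, then six consecutive $\beta_i$ are equal by Lemma \ref{lem:g}(i), and we are done by (b). So assume that it does not. Then $Z=S$ has eight points, $x$ is injective on $S$, and the two missing points are not adjacent. After a cyclic shift they are $0$ and $\ell+1$ with $4\le\ell\le7$. By Lemma \ref{lem:g}(i), $\beta_2,\ldots,\beta_{\ell-1}$ have a common value $\beta$, and $e=\beta+1$ satisfies $eg_2=1$. Thus $e\ne0,1$.

Suppose $\ell\ge5$. By (b) we have $\beta_7=\cdots=\beta_{\ell+4}$. The interval $\{6,\ldots,\ell+5\}$ contains at least three points of $S$, so $x$ takes at least three values on it. By Lemma \ref{lem:g}(ii), $y=\tilde g(x)$ on this interval with $\deg\tilde g\le2$. The three points of $S$ force $\tilde g=g$. But the interval contains $10\equiv0\notin Z$, a contradiction.

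So $S=\{1,2,3,4,6,7,8,9\}$. By \eqref{iso}, $z=f(x)$ on $S$ for some $f=\sum_{j=0}^3f_jx^j$. Then $\chi_2$ is a polynomial in $x$ on $S$ that vanishes at $x_1,x_2,x_3$ and not at $x_4$. Hence $f_3\ne0$. Let $i\in J=\{1,2,3,6,7,8\}$, and write $\sigma=x_i+x_{i+1}$, $\nu=x_ix_{i+1}$. Reduce $g$ and $f$ modulo $x^2-\sigma x+\nu$ and compare with \eqref{edge}:
\[
\sigma=e(s_i-g_1),\quad \nu=e(s_i^2-p_i+g_0),\quad
p_i=f_3(\sigma^2-\nu)+f_2\sigma+f_1,\quad p_is_i=(f_3\sigma+f_2)\nu-f_0.
\]
Eliminating $\sigma,\nu$ we find a scalar $\kappa$ and polynomials $h_1,h_2$, independent of $i$, with $\deg h_1\le1$ and
\begin{align}
(1-ef_3)\,p_i&=f_3(e^2-e)s_i^2+h_1(s_i),\label{e1}\\
\bigl((1+e^2f_3)s_i+\kappa\bigr)\,p_i&=h_2(s_i).\label{e2}
\end{align}
Since $f_3(e^2-e)\ne0$, equation \eqref{e1} says that $P(\th_i,\th_{i+1})=0$ for $i\in J$, where $P$ has the form \eqref{P} with some parameters $\beta',\gamma,\varrho$. Moreover $\beta'=-2$ if $ef_3=1$. By \eqref{diff},
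\begin{equation}\label{e3}
x_i=(\beta'+1)\th_i+\gamma
\end{equation}
for $i=2,3,7,8$. Therefore $e(s_i-g_1)=(\beta'+1)s_i+2\gamma$ for $i=2,7$.

Suppose $\beta'\ne\beta$. Then $s_2=s_7$, so $p_2\ne p_7$. By \eqref{e1} we get $ef_3=1$ and $\beta'=-2$. Now \eqref{e3} gives $s_1+s_2=\gamma=s_2+s_3$. So $s_1=s_3$ and $p_1\ne p_3$. Thus the coefficient of $p_i$ in \eqref{e2} vanishes at the two distinct values $s_1,s_2$, and $e^2f_3=-1$. This gives $e=-1$ and $\beta=-2=\beta'$, a contradiction.

Hence $\beta'=\beta$, and $x_i+x_{i+1}=es_i+2\gamma$ for all $i\in J$. So \eqref{e3} holds for all $i\in S$. By \eqref{diff}, $P(\th_i,\th_{i+1})=0$ for all $i\in\Z_{10}$. By Lemma \ref{lem:conic}, $\th_{i-1}-\beta\th_i+\th_{i+1}$ is constant, and so $\beta_i=\beta$ for all $i$.
\end{proof}

\section{The proof of Theorem \ref{thm:TD}}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:TD}]
The conclusion is unaffected by passing to $\Phi^*$ or reversing the order of the $E^*_i$.

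Assume that $\Phi$ is not symmetrizable. Then $b\ne c$ and $b^*\ne c^*$ by Lemma \ref{lem:bc}, and we may assume $c\ne0$. Proposition \ref{prop:tr}(i) for $\Phi^*$ gives $\Psi_3=0$, so Proposition \ref{prop:3} applies.

Now assume that $\Phi$ is symmetrizable and $n\ge10$, so that $b=c$ and $b^*=c^*$. If $c=c^*=0$, then we have a Leonard pair and \cite[Theorem 1.12]{T} applies. If just one of $c,c^*$ is zero, then Proposition \ref{prop:3} applies to $\Phi$ or $\Phi^*$. So let $c,c^*$ be nonzero. By Proposition \ref{prop:3} it suffices to show that $\Psi_3=0$ or $\Psi^*_3=0$. Suppose that $\Psi_3^*\ne0$. If $n\ge11$, then $\beta_i$ is independent of $i$ by Proposition \ref{prop:4} for $\Phi^*$. If $n=10$, the same conclusion follows from Proposition \ref{prop:ten}: condition (a) holds by Proposition \ref{prop:tr}(ii), and (b) holds by Proposition \ref{prop:4} for $\Phi^*$. In both cases $\Psi_3=0$ by Lemma \ref{lem:psi}.
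\end{proof}

\section{The classification}\label{sec:class}

In this section we prove Theorem \ref{thm:class}. In the next two lemmas $A,A^*$ are any matrices of the form \eqref{normal} with $c\ne0$, such that the $\th^*_i$ are distinct and cyclically $\beta$-recurrent. Put $\gamma^*=\th^*_{i-1}-\beta\th^*_i+\th^*_{i+1}$. Define $L,U,\pi$ as in Section \ref{sec:per}. For scalars $\gamma,\varrho,\omega,\eta$ consider the relation
\begin{equation}\label{AW}
L^2U-\beta LUL+UL^2-\gamma(LU+UL)-\varrho U=\gamma^*L^2+\omega L+\eta I .
\end{equation}
This is one of Zhedanov's Askey--Wilson relations \cite{Z}. The next lemma is the periodic version of a familiar calculation; compare \cite{TV,Z}. For the modules of the Askey--Wilson algebra at roots of unity see \cite{H}.

\begin{lemma}\label{lem:AW}
The relation \eqref{AW} holds if and only if \eqref{ai}, \eqref{wi} hold for some $\eta^*,\Omega$.
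\end{lemma}
\begin{proof}
Abbreviate $u_i=\th^*_i$, and let $M$ be the left side of \eqref{AW} minus the right side. Then $M$ is even with width at most $1$, and
\begin{align*}
M_{i+1,i}&=a_i(u_i-u_{i-1})+a_{i+1}(u_{i+1}-u_{i+2})-\gamma(u_i+u_{i+1})-\omega,\\
M_{ii}&=w_i(u_i-u_{i+2})+w_{i-1}(u_i-u_{i-2})+(2u_i-u_{i-1}-u_{i+1})a_i^2-(2\gamma u_i+\omega)a_i-\varrho u_i-\eta.
\end{align*}
For each $i$ solve \eqref{ai} for $\eta^*$ and \eqref{wi} for $\Omega$, and call the results $\eta^*_i$ and $\Omega_i$. Then $\eta^*_i-\eta^*_{i+1}=(u_i-u_{i+1})M_{i+1,i}$. If $M_{i+1,i}=M_{i,i-1}=0$, use these equations to eliminate $a_{i\pm1}$ from $\Omega_i-\Omega_{i-1}$. The result is $(u_{i-1}-u_{i+1})M_{ii}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:div}
Assume \eqref{AW}, and let $\Delta$ be the characteristic polynomial of $A$. Then $P(\lambda,\mu)$ divides $(\Delta(\lambda)-\Delta(\mu))/(\lambda-\mu)$.
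\end{lemma}
\begin{proof}
The polynomials $\sum f_{rs}\lambda^r\mu^s$ with $\sum f_{rs}L^rUL^s=0$ form an ideal $\mathcal I$. By \eqref{AW} it contains $(\lambda-\mu)P$. Replace $c$ by an indeterminate in the definition of $\pi$. Then $\pi$ becomes injective, and the characteristic polynomial of $\pi(L)$ changes only in its constant term. By the Cayley--Hamilton theorem $\Delta(L)$ is central in $\mathcal P$, so $\Delta(\lambda)-\Delta(\mu)\in\mathcal I$.

Over $\F[\lambda\mu]$, the polynomial $P$ is monic and quadratic in $\lambda+\mu$. Dividing $(\Delta(\lambda)-\Delta(\mu))/(\lambda-\mu)$ by it leaves a remainder $Q=Q_0(\lambda\mu)+(\lambda+\mu)Q_1(\lambda\mu)$, and $(\lambda-\mu)Q\in\mathcal I$. Suppose $Q\ne0$. Its top homogeneous part is a multiple of $(\lambda\mu)^k$ or $(\lambda+\mu)(\lambda\mu)^k$. The matrix corresponding to $(\lambda-\mu)Q$ then has as its $(1+\deg Q,0)$-entry a nonzero multiple of $\th^*_k-\th^*_{k+1}$ or $\th^*_k-\th^*_{k+2}$. This is a contradiction.
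\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(i): By Lemma \ref{lem:AW} we have \eqref{AW}, and applying $\pi$ gives \eqref{TD1}. By Lemma \ref{lem:div}, $\Delta(\th_i)=\Delta(\th_{i+1})$ for all $i$. Since $\Delta(\th_0)=0$, the matrix $A$ is multiplicity-free with eigenvalues $\th_i$. The roots of $P(\th_i,\mu)$ are $\th_{i\pm1}$, so Definition \ref{def:CT}(ii) follows from \eqref{crit}. A subspace invariant under $A^*$ is spanned by some of the $v_i$, so Definition \ref{def:CT}(iii) holds because $c\ne0$. Lemma \ref{lem:TD2} gives \eqref{TD2}. Finally, the isomorphism class determines $\th_i,\th^*_i,a_i,w_i,c$. These determine $\omega,\eta^*,\eta,\Omega$ through \eqref{ai}, \eqref{wi} at $i=0,1$.

(ii): If $A,A^*$ is not a Leonard pair, we may assume $c\ne0$. The tridiagonal relations hold by Theorem \ref{thm:TD}, so $\{\th^*_i\}$ is cyclically $\beta$-recurrent. By \eqref{TD1}, Lemma \ref{lem:comm}(i) applies to the left side of \eqref{AW} with $k=2$. So \eqref{AW} holds for some $\omega,\eta$, and Lemma \ref{lem:AW} gives \eqref{ai}, \eqref{wi}. It remains to show that $P(\th_i,\th_{i+1})=0$ for all $i$. By \eqref{crit} and Lemma \ref{lem:bc}(i) for $\Phi^*$, this holds with at most one exception, say $i=d$. By Lemma \ref{lem:div}, $P(\th_0,\mu)$ divides $\prod_{j\ne0}(\mu-\th_j)$, so it has a root $\th_j$ with $2\le j\le d$. For $2\le j<d$ the roots of $P(\lambda,\th_j)$ are $\th_{j\pm1}\ne\th_0$. Hence $j=d$.
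\end{proof}

\section{Exceptional pairs}\label{sec:ex}

In this section $\F=\C$, and we prove Theorem \ref{thm:ex}. By Lemma \ref{lem:TD2} it suffices to find CT systems with $c\ne0$ for which $\{\th^*_i\}$ satisfies \eqref{rec} for no $\beta$. The examples for $n=9,8$ are explicit. Those for $n\le7$ are deformations of a Leonard pair.

\begin{example}[$n=9$]\label{ex:9}
Let $\zeta$ be a primitive cube root of unity and let $s^2=-2$. Put $\kappa=\zeta-\zeta^2-s$ and $g=s\kappa$. For $\mu^3=1$ define
\[
A(\mu)=\begin{pmatrix}\zeta(1+s)&\zeta g&\mu^{-1}\zeta^2s\\ \zeta s&g+2&-\zeta^2s\\ -\mu\zeta s&\zeta^2g&\zeta^2(1-s)\end{pmatrix},
\qquad D=\diag(\zeta^2,s,-\zeta).
\]
Let $A^*=\diag(D,\zeta D,\zeta^2D)$; its nine diagonal entries are distinct. Let $A$ be the circular tridiagonal matrix with $A_{i+3,j+3}=\zeta^2A_{ij}$, with $A_{0,8}=\zeta^2s$ and $A_{2,3}=-\zeta s$, and whose upper-left $3\times3$ block is the tridiagonal part of $A(1)$. Then $c\ne0$.

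We have $\C^9=V_1\oplus V_\zeta\oplus V_{\zeta^2}$, where $V_\mu=\{(v,\mu v,\mu^2v):v\in\C^3\}$. In the coordinate $v$, the map $A:V_\mu\to V_{\zeta^2\mu}$ has matrix $A(\mu)$, and $A^*:V_\mu\to V_{\zeta\mu}$ has matrix $D$. Define
\[
T=\begin{pmatrix}1+\kappa&g&-\kappa\\ s&-1&-s\\ \kappa&g&1-\kappa\end{pmatrix},\qquad
S=\begin{pmatrix}2\zeta^2-\zeta s&-g&1\\ -s&\kappa&-s\\ -1&g&-2\zeta-\zeta^2s\end{pmatrix}.
\]
Matrix multiplication gives
\[
T^2=I,\qquad SDT=A(1),\qquad TDS=A(\zeta),\qquad SA(\zeta^2)S=3\kappa D .
\]
In particular $S$ is invertible. Choose $\lambda$ with $\lambda^3=3\kappa$. Let $W$ act as $T$ on $V_1$, as $\lambda^{-1}S$ from $V_\zeta$ to $V_{\zeta^2}$, and as $\lambda S^{-1}$ from $V_{\zeta^2}$ to $V_\zeta$. The four identities say that $W^2=I$ and $A=\lambda WA^*W$. So $WAW=\lambda A^*$ is diagonal and $WA^*W=\lambda^{-1}A$ is circular tridiagonal. Thus $A,A^*$ is a CT pair. Equation \eqref{rec} for $\{\th^*_i\}$ at $i=0,1$ would give $(1+\zeta)^2=\zeta s-2$. This is false, since $s\notin\mathbb Q(\zeta)$.
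\end{example}

\begin{example}[$n=8$]\label{ex:8}
Let $D=\diag(9,5,1,-7)$ and
\[
M=\begin{pmatrix}5&4&0&0\\ 9/2&0&9/2&0\\ 0&22/3&0&5/3\\ 0&0&6&3\end{pmatrix},\qquad
Q=\begin{pmatrix}1&1&1&1\\ 1&0&-1&-3\\ 1&-1&-11/9&11/3\\ 1&-3&11/3&-11/5\end{pmatrix}.
\]
Then $MQ=QD$, so the symmetric matrix $Q$ is invertible. Put
\[
A=\begin{pmatrix}0&M\\M&0\end{pmatrix},\qquad
A^*=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad
W=\begin{pmatrix}Q&Q\\Q&-Q\end{pmatrix}.
\]
We have $W^{-1}AW=A^*$, and transposing gives $W^{-1}A^*W=A^{\sf t}$. Order the coordinates so that the diagonal of $A^*$ reads $9,-5,1,7,-7,-1,5,-9$. Then $A$ is circular tridiagonal with $c\ne0$, so $A,A^*$ is a CT pair. Equation \eqref{rec} at $i=0,2$ would give both $\beta+1=-1/3$ and $\beta+1=1/7$.
\end{example}

\begin{proposition}\label{prop:def}
For $4\le n\le7$ there is a CT pair on $\C^n$ that does not satisfy the tridiagonal relations.
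\end{proposition}
\begin{proof}
Let $J_z=\diag(d/2-i)$ and $J_x$ be the usual spin matrices for the irreducible $\mathfrak{so}_3$-module $\C^n$. The matrix $J_x$ is real, symmetric, and irreducible tridiagonal. For $-1<t<1$ put
\[
p=J_z,\qquad q=tJ_z+\sqrt{1-t^2}\,J_x,\qquad k=[p,q].
\]
The half-turn about the axis $p+q$, suitably scaled, is a symmetric involution $W_t$ with $W_tpW_t=q$. We choose it continuously in $t$. Let $\mathcal X$ be the complex manifold of pairs $(W,D)$, with $W$ a symmetric involution and $D$ diagonal. Let $\mathcal Y$ be the space of symmetric matrices modulo the tridiagonal ones. Let $C\in\mathcal Y$ be the class of the matrix with entries $1$ at $(0,d),(d,0)$ and $0$ elsewhere. Consider
\[
\Gamma:\mathcal X\to\mathcal Y,\qquad (W,D)\mapsto WDW,
\]
which vanishes at $O_t=(W_t,p)$. Suppose that $(W,D)$ is close to $O_t$ and $\Gamma(W,D)$ is a nonzero multiple of $C$. Then $WDW,D$ is a CT pair with $c\ne0$. It violates the tridiagonal relations, because \eqref{rec} at $i=0$ and $i=d-2$ would make $\beta+1$ close to both $3$ and $2-d$. So it suffices to find such points arbitrarily close to some $O_t$.

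\medskip\noindent\emph{The derivative.}
The image of $d\Gamma$ at $O_t$ is spanned by the polynomials in $q$ and the matrices $[Y,q]$ with $Y^{\sf t}=-Y=W_tYW_t$. As an $\mathfrak{so}_3$-module, $\End(\C^n)=\bigoplus_{l=0}^dH_l$, where $H_l$ consists of the symmetrizations of the harmonic polynomials of degree $l$. Identify $H_l$ with the degree $l$ part of the symmetric algebra modulo the Casimir element, that is, of the commutative ring
\[
\C[p,q,k]/(k^2-p^2+2tpq-q^2).
\]
In this model, transposition is $k\mapsto-k$. Conjugation by $W_t$ is $p\leftrightarrow q$, $k\mapsto-k$. The map $[\,\cdot\,,q]$ is the derivation $p\mapsto k$, $q\mapsto0$, $k\mapsto p-tq$, and the polynomials in the matrix $q$ correspond to the span of the $q^l$. The elements $q-tp\pm k$ have weight $\pm1$ under $\operatorname{ad}p$. So the symmetric tridiagonal matrices correspond to the span of the $p^l$ and $p^{l-1}q$, and $C$ corresponds to a nonzero multiple of $(q-tp+k)^d+(q-tp-k)^d$.

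The admissible $Y\in H_l$ are the elements $k\sum_{j=0}^{l-1}f_jp^jq^{l-1-j}$ with $f_j=f_{l-1-j}$. The coefficient of $p^jq^{l-j}$ in $[Y,q]$ is
\[
jf_{j-1}-(2j+1)tf_j+(j+1)f_{j+1}.
\]
Only $1\le j\le l-2$ contribute to the cokernel of $d\Gamma$. That cokernel is therefore the direct sum, for $3\le l\le d$, of the cokernels of
\[
\Lambda_3=\begin{pmatrix}3&-3t\end{pmatrix},\quad
\Lambda_4=\begin{pmatrix}1&2-3t\\3&2-5t\end{pmatrix},\quad
\Lambda_5=\begin{pmatrix}1&-3t&2\\0&5&-5t\\4&-7t&3\end{pmatrix},\quad
\Lambda_6=\begin{pmatrix}1&-3t&2\\0&2&3-5t\\0&4&3-7t\\5&-9t&4\end{pmatrix}.
\]
We have $\det\Lambda_4=4(t-1)$ and $\det\Lambda_5=25(t^2-1)$. So for $n\le6$ the map $\Gamma$ is a submersion at $O_t$, and we are done.

\medskip\noindent\emph{The case $n=7$.}
Here $W_t$ has eigenspaces of dimensions $3$ and $4$, so $\dim\mathcal X=19$ near $O_t$. Also $\dim\mathcal Y=15$. The matrix $\Lambda_6$ has rank $3$, with left null vector $(-5,\,7t+4,\,-5t-2,\,1)$. The coordinates $j=1,\ldots,4$ of $C$ are proportional to
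\[
(-96t,\;216t^2+24,\;-224t^3-96t,\;105t^4+126t^2+9).
\]
The product of these two vectors is $35(t+1)(35t^3+21t^2+21t+3)$. Thus $d\Gamma$ has rank $14$ at $O_t$, and its image contains $C$ exactly when $t$ is a root of the cubic factor. Fix such a root $t_0\in(-1,0)$.

Choose linear coordinates on $\mathcal Y$ so that $C$ spans the $14$th axis, and the image of $d\Gamma$ at $O_{t_0}$ is spanned by the first $14$ axes. Near $O_{t_0}$, the equations $\Gamma_1=\cdots=\Gamma_{13}=0$ define a manifold $\mathcal M$ of dimension $6$. In it, $\Gamma_{14}$ is a local coordinate, whose zero set $\mathcal M_0$ has dimension $5$.

We claim that $\Gamma_{15}$ vanishes on $\mathcal M_0$. We use \cite[Theorems 1.9, 1.11]{T} in the following form. A Leonard system is determined up to isomorphism by its two eigenvalue sequences and the first term $\varphi_1$ of its first split sequence. These data are arbitrary, apart from finitely many inequations and the recurrence \eqref{rec} for $0\le i\le d-3$ with a common $\beta$. Duality exchanges the two sequences and preserves $\varphi_1$. Taking $\th_i=\th^*_i$, we get a holomorphic family through the Leonard pair $q,p$ with five parameters $\beta,\th_0,\th_1,\th_2,\varphi_1$. Its members are mutually nonisomorphic, and each is isomorphic to its dual. Represent each member by a symmetric tridiagonal matrix near $q$ and a diagonal matrix $D$ near $p$. The matrix $W$ that exchanges these two is unique up to a scalar, and $W^2$, $W^{\sf t}W$ are scalars by Schur's lemma. So $W$ can be normalized to be a symmetric involution near $W_{t_0}$. This embeds the five-parameter family in $\Gamma^{-1}(0)\subseteq\mathcal M_0$, and the claim follows.

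Hence $\Gamma_{15}=h\,\Gamma_{14}$ on $\mathcal M$, with $h$ holomorphic. For $t$ near $t_0$ we have $h(O_t)=0$ exactly when $C$ is in the image of $d\Gamma$ at $O_t$, that is, when $t=t_0$. So the zero set of $h$ has dimension $5$ at $O_{t_0}$, and meets $\mathcal M_0$ in dimension $4$. It therefore has points outside $\mathcal M_0$ arbitrarily close to $O_{t_0}$. At these points $\Gamma$ is a nonzero multiple of $C$.
\end{proof}

Examples \ref{ex:9}, \ref{ex:8} and Proposition \ref{prop:def} together prove Theorem \ref{thm:ex}.

\section{Appendix}

Here $\{\th_i\}_{i\in\Z_n}$ are distinct scalars in $\F$, extended periodically to $\Z$. We use the notation of \eqref{P}, \eqref{betai}, \eqref{edge}.

\begin{lemma}[cf.\ {\cite[Lemmas 8.4, 8.5]{T}}]\label{lem:conic}
The following are equivalent: {\rm(i)} $\{\th_i\}$ is cyclically $\beta$-recurrent; {\rm(ii)} $\th_{i-1}-\beta\th_i+\th_{i+1}$ has a constant value $\gamma$; {\rm(iii)} for some $\gamma,\varrho$ we have $P(\th_i,\th_{i+1})=0$ for all $i$.
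\end{lemma}
\begin{proof}
Equation \eqref{rec} is the difference of two consecutive instances of (ii). For the rest, use
\begin{equation}\label{diff}
P(\th_{i-1},\th_i)-P(\th_i,\th_{i+1})=(\th_{i-1}-\th_{i+1})(\th_{i-1}-\beta\th_i+\th_{i+1}-\gamma).
\end{equation}
\end{proof}

\begin{lemma}\label{lem:g}
Let $n\ge5$, and let $N$ be an interval of at least three integers.
\begin{itemize}
\item[\rm(i)] If $y_i=g_2x_i^2+g_1x_i+g_0$ on $N$, then $g_2(\beta_i+1)=1$ at each interior point $i$ of $N$.
\item[\rm(ii)] Assume $\beta_i=\beta$ at all interior points of $N$. If $\beta\ne-1$, then such $g_0,g_1,g_2$ exist. If $\beta=-1$, then $x_{i-1}=x_{i+1}$ at all interior points.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{edge}, $y_i-g_2x_i^2-g_1x_i$ is constant on $N$ if and only if $s_i-g_2(x_i+x_{i+1})=g_1$ whenever $i,i+1\in N$. Take consecutive differences, and use $x_{i+1}-x_{i-1}=(\beta_i+1)(s_i-s_{i-1})$ and $s_i\ne s_{i-1}$.
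\end{proof}

\begin{lemma}\label{lem:psi}
If $n\ge7$ and $\beta_i=\beta$ for all $i$, then $\Psi_3=0$.
\end{lemma}
\begin{proof}
We have $\beta\ne0$. Also $\beta\ne-1$, since otherwise $x$ has period $2$ and \eqref{edge} gives $\th_0=\th_6$. By Lemma \ref{lem:g}, $y_i=g_2x_i^2+g_1x_i+g_0$ for all $i$, with $g_2=(\beta+1)^{-1}$. Put $\delta_i=\th_{i+1}-\th_{i-1}$ and $\Psi'=\sum_i\th_i^2(\th_{i+2}-\th_{i-2})$, summing over $\Z_n$. Since $\Psi_3=\sum_i\th_i^2\delta_i$, we have $\Psi'=\beta\Psi_3$. Expanding, we find
\[
\sum_i\delta_i=\sum_i\delta_ix_i=0,\qquad \sum_i\delta_iy_i=\sum_i\delta_ix_i^2=-\Psi_3-\Psi'.
\]
Therefore $0=(1-g_2)(\Psi_3+\Psi')=\beta\Psi_3$.
\end{proof}

\end{document}
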